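\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theo}{Theorem}
\newtheorem{coro}[theo]{Corollary}
\newtheorem{lemm}[theo]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}{Definition}

\newcommand{\Ent}{\mathcal{E}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\kl}{\operatorname{kl}}
\newcommand{\logit}{\operatorname{logit}}

\title{Exact Adaptive Concentration of Regression Trees\\ under Arbitrary Feature Distributions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine how far a regression tree can be from the population-optimal tree with the same splits, when the splits depend on the data and the features have an arbitrary distribution. Consider $n$ observations in dimension $d$, responses bounded by $M$, leaves with at least $k$ observations, and splits that send at least a fraction $\alpha$ of a node to each child. We give an explicit entropy $\Ent$ such that the worst-case uniform discrepancy is $(1+o(1))M\sqrt{2\Ent/k}$ when $n/k\to\infty$ and $\Ent/k\to0$. We also find its exact size when $\Ent/k$ does not vanish. For fixed $\alpha>0$ and $d\gg\log(n/k)$,
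\[
\Ent\sim\frac{\log(n/k)\,\bigl(\log d+\frac14\log(n/k)\bigr)}{\log(1/(1-\alpha))}.
\]
The upper bound holds in finite samples and needs neither the density assumption nor the leaf-size assumption of Wager and Walther. Both bounds cover all dimensions, as well as trees with no balance constraint. For $d\ge n$, the constant $9$ of Wager and Walther becomes $\sqrt{5/2}$, which is the best possible distribution-free constant.
\end{abstract}

\section{Introduction}

Regression trees \cite{cart} and random forests \cite{breiman} use their training data twice: first to choose a partition of the feature space, and then to estimate the mean response in each leaf. The search favors leaves whose sample averages are unusual. To treat a leaf as a meaningful subgroup, or to trust a prediction at a particular point, we need to know how large this selection effect can be.

\paragraph{Theoretical framework.}
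Wager and Walther \cite{ww} formalized this question as \emph{adaptive concentration}. Let $\Delta$ be the largest gap between the sample mean and the population mean of the response, over all leaves of all trees with minimum leaf size $k$ and balance parameter $\alpha$. Write $a=\log(1/(1-\alpha))$. Their main theorem states that, with probability tending to one,
\begin{equation}\label{eq:ww}
\Delta\le 9M\sqrt{\frac{\log(n/k)\,(\log(dk)+3\log\log n)}{ak}},
\end{equation}
and that $\Delta\le 9M\sqrt{\log n\log d/(ak)}$ if $\liminf d/n>0$. It assumes that $k\gg\log n\,\max\{\log d,\log\log n\}$, and that the joint density of the $d$ features lies between $\zeta^{-1}$ and $\zeta$ for a constant $\zeta$. Since $\zeta$ does not grow with $d$, this allows very little dependence between features. Their lower bound matches the rate when $d$ is polynomial in $n$, but not the constant.

\paragraph{Main results.}
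We remove both assumptions and find the worst-case value of $\Delta$ up to a factor $1+o(1)$. It equals
\[
2M\,V(\Ent/k),
\]
where $\Ent$ is an explicit function of $(n,d,k,\alpha)$, and $V(c)$ is the largest difference between two Bernoulli means whose relative entropy is at most $c$. The formula holds whenever $n/k\to\infty$ and $\alpha$ stays away from $1/2$, with no other relation between the parameters. For example, if $\alpha>0$ is fixed, $2ad\ge\log(n/k)$ and $\Ent/k\to0$, then it reads
\begin{equation}\label{eq:headline}
(\sqrt2+o(1))\,M\sqrt{\frac{\log(n/k)\,\bigl(\log d+\frac14\log(n/k)\bigr)}{ak}}.
\end{equation}
The term $\log d$ pays for the splitting variables, and the other term pays for the thresholds. Its coefficient $1/4$ is a product of two halves. One arises because deep splits act on small nodes and so have few distinguishable thresholds. The other comes from the upper bound theorem for convex polytopes: a small rectangle with $r$ faces has, in effect, only $r/2$ free parameters.

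\paragraph{Outline.}
Section~\ref{sec:ac} states the results and relates them to earlier work, and Section~\ref{sec:forest} applies them to forests. Section~\ref{sec:theory} develops the upper bound, and Section~\ref{sec:lower} constructs distributions that attain it. Supporting proofs are in the appendix.

\section{Distribution-Free Adaptive Concentration}\label{sec:ac}

The observations $(X_i,Y_i)\in[0,1]^d\times[-M,M]$, $i=1,\dots,n$, are independent copies of a pair $(X,Y)$ with an arbitrary law. The letter $C$ denotes a universal constant that may change from line to line.

\subsection{Valid Partitions and Their Entropy}

A recursive partition starts from the unit cube and repeatedly divides a node into its intersections with $\{x_j\le\tau\}$ and $\{x_j>\tau\}$. We use the notion of validity of \cite{ww}, and also allow $\alpha=0$.

\begin{defi}[Valid leaves]
Let $0\le\alpha<1/2$ and $k\in\mathbb N$. A recursive partition is $\{\alpha,k\}$-\emph{valid} if every node holds at least $k$ observations, and every child holds at least a fraction $\alpha$ of the observations of its parent. A \emph{valid leaf} is a terminal node of such a partition.
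\end{defi}

For a set $A$, let $\#A$ be the number of $X_i$ in $A$, and let $\hat\beta_A$ be the average of the corresponding $Y_i$. Let $\beta_A$ and $\sigma_A^2$ be the mean and variance of $Y$ given $X\in A$; if this event is null, use the unconditional mean and variance. On each leaf $L$ of a partition $\Lambda$, the fitted tree $T_\Lambda$ equals $\hat\beta_L$ and the partition-optimal tree $T^*_\Lambda$ equals $\beta_L$. Thus
\[
\Delta=\sup_{\Lambda\text{ valid}}\ \sup_x\,|T_\Lambda(x)-T^*_\Lambda(x)|=\sup_{L\text{ valid}}|\hat\beta_L-\beta_L|.
\]

\begin{defi}[Leaf entropy]
Put $\ell=\log(n/k)$. For $0\le u\le\ell$, let
\[
D(u)=\int_0^u\frac{dv}{\max\{a,e^{v-\ell}\}},\qquad r(u)=\min\{2d,D(u)\},\qquad s=r(\ell).
\]
The \emph{leaf entropy} is
\begin{equation}\label{eq:ent}
\Ent=s\log\frac{2d}{s}+\frac12\int_0^\ell r(u)\,du.
\end{equation}
\end{defi}

Up to an additive constant, $D(u)$ bounds the depth of a node with $ne^{-u}$ observations, and $r(u)$ bounds its number of faces. Since $r$ is concave, $u\le D(u)\le e^\ell$, and $D(u)\le u/a$, we have for $\ell\ge2$
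\begin{equation}\label{eq:basic}
2\le s\le e^\ell,\qquad \frac{s\ell}{4}\le\Ent\le\frac{\ell}{a}\Bigl(\log d+\frac\ell4\Bigr).
\end{equation}
For fixed $\alpha>0$ we have $D(u)=u/a+O(1)$, and for $\alpha=0$ we have $D(u)=e^\ell(1-e^{-u})$. Hence, as $\ell\to\infty$ with $\alpha$ fixed,
\begin{equation}\label{eq:regimes}
\Ent\sim\begin{cases}
d\,(\ell-ad), & \alpha>0,\ 2d\le\ell/a,\\[2pt]
(\ell/a)\,(\log d+\ell/4), & \alpha>0,\ 2d\ge\ell/a,\\[2pt]
s\,(\log(2d/s)+\ell/2), & \alpha=0,\text{ where } s=\min\{2d,\,n/k-1\}.
\end{cases}
\end{equation}

\subsection{An Exact Concentration Bound}

Let $\kl(q,p)=q\log\frac qp+(1-q)\log\frac{1-q}{1-p}$, and define
\[
V(c)=\sup\{|q-p|:\ p,q\in[0,1],\ \kl(q,p)\le c\}.
\]
Up to normalization, $V$ is the inverse of Vajda's sharp form of Pinsker's inequality \cite{fht}. It is nondecreasing, and it is concave because $\kl$ is jointly convex. Pinsker's inequality and the choices $p=1/2$ and $q=1$ give
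\begin{equation}\label{eq:V}
\max\bigl\{\tfrac12\min(1,\sqrt c),\ 1-e^{-c}\bigr\}\le V(c)\le\sqrt{c/2},
\qquad V(c)\sim\sqrt{c/2}\ \text{ as }c\to0.
\end{equation}

\begin{theo}\label{theo:main}
Let $n\ge8k$, $d\ge1$, $0\le\alpha<1/2$ and $t\ge0$, and put $\gamma=\sqrt{(\log\ell)/\ell}$. For every law of $(X,Y)$, with probability at least $1-e^{-t}$, all valid leaves $L$ satisfy
\begin{equation}\label{eq:main}
|\hat\beta_L-\beta_L|\le(1+C\gamma)\,2M\,V\Bigl(\frac{\Ent+t}{\#L}\Bigr)
\le(1+C\gamma)\,M\sqrt{\frac{2(\Ent+t)}{\#L}},
\end{equation}
and also
\begin{equation}\label{eq:var}
|\hat\beta_L-\beta_L|\le(\sigma_L+C\gamma M)\sqrt{\frac{2(\Ent+t)}{\#L}}+CM\,\frac{\Ent+t}{\#L}.
\end{equation}
\end{theo}

If $n/k\to\infty$, the choice $t=\gamma\Ent$ gives $\Delta\le(1+o(1))\,2MV(\Ent/k)$ with probability tending to one, uniformly over all laws. This cannot be improved in any regime.

\begin{theo}\label{theo:lower}
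Consider any sequence of parameters $(n,d,k,\alpha)$ with $n/k\to\infty$ and $\limsup\alpha<1/2$. For every $\delta>0$ there is a sequence of laws for which
\[
\PP\bigl[\Delta\ge(1-\delta)\,2M\,V(\Ent/k)\bigr]\to1.
\]
Under these laws, $X$ has uniform marginals and a positive density, and $Y\in\{-M,M\}$ is independent of $X$.
\end{theo}

Together with \eqref{eq:regimes}, the two theorems give \eqref{eq:headline}. They also locate the minimum leaf size needed for uniform consistency: under the conditions of Theorem~\ref{theo:lower}, $\Delta/M\to0$ in probability for all sequences of laws if and only if $k/\Ent\to\infty$. If $\Ent/k\to c\in(0,\infty)$, the worst-case limit of $\Delta/M$ is $2V(c)$.

\begin{coro}\label{coro:high}
Fix $0<\alpha<1/2$ and suppose that $\liminf d/n>0$. For all $k$ and all laws, with probability tending to one,
\[
\Delta\le\bigl(\sqrt{5/2}+o(1)\bigr)M\sqrt{\frac{\log n\,\log d}{ak}},
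\]
and $\sqrt{5/2}$ cannot be replaced by a smaller constant.
\end{coro}

\begin{proof}
Apply Theorem~\ref{theo:main} with minimum leaf size $1$, and use $\#L\ge k$ and \eqref{eq:basic}. For sharpness, take $d=n$ and $k=\lceil\log^3n\rceil$ in Theorem~\ref{theo:lower}.
\end{proof}

For fixed $\alpha>0$ and $n/k\to\infty$, our bound is eventually smaller than \eqref{eq:ww} whenever $dk\ge n^{1/150}$. When both $d$ and $k$ are very small, \eqref{eq:ww} can be the smaller of the two, and Theorem~\ref{theo:lower} shows that this gain is due to the density assumption. For instance, with $d=k=\lceil\log^3n\rceil$, the bound \eqref{eq:ww} has order $\sqrt{\log n\log\log n/k}$, whereas the worst case has order $\log n/\sqrt k$.

\subsection{The Post-Selection Constant}

As observed in \cite{ww}, adaptive concentration gives post-selection inference in the sense of Berk et al.~\cite{berk}. Suppose that $n/k\to\infty$, $\Ent/k\to0$, and $\sigma_L/M$ is bounded away from zero. By \eqref{eq:var}, the intervals $\hat\beta_L\pm K\sigma_L/\sqrt{\#L}$ cover all the $\beta_L$ simultaneously, with probability tending to one, for some $K=(1+o(1))\sqrt{2\Ent}$. Under the conditions of Theorem~\ref{theo:lower}, their worst-case simultaneous coverage tends to zero for $K=(1-\delta)\sqrt{2\Ent}$. So the distribution-free post-selection constant for trees is $\sqrt{2\Ent}$ to first order.

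\subsection{Exact Constants vs.\ Vapnik--Chervonenkis Bounds}

The method of \cite{ww} has been extended to survival data \cite{cui} and to time series \cite{davis}. Bounds without a density assumption are also known. The closest is due to Xu, Cai and Tan \cite[Lemma 2.6]{xct}, who build on \cite{xgt} and sharpen \cite{mw}. For sufficiently large cells $A$ that constrain $r$ coordinates, they obtain an error of order $\sqrt{r\log(nd)/(n\PP[X\in A])}$, with an unspecified constant. Bettinger, Portier and Saumard \cite[Section 3]{bps} bound the noise part of the error with the Gaussian constant $\sqrt2$, using the logarithm of the shattering coefficient in place of $\Ent$. Both results allow sub-Gaussian responses, while we keep the bounded responses of the main theorem of \cite{ww}.

For valid leaves, these bounds use an entropy of order $s\log(nd)$. In comparison, $\Ent\asymp s\log(2dn/(sk))$, which is of smaller order when $dn/(sk)=n^{o(1)}$. Our main contribution is the exact constant, which a count of all sample subsets cut out by rectangles does not give. Even for fixed $d$, that count yields $2d\log n$, whereas $\Ent\sim d\log(n/k)$. Exact asymptotics are known for scans over rectangles on a regular grid of fixed dimension \cite{kabluchko,sharpnack}, where the factor $d$ does not appear at first order.

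\section{Forests and the Bootstrap}\label{sec:forest}

A forest $H$ is an average of trees $T_\Lambda$, and its partition-optimal version $H^*$ is the corresponding average of the $T_\Lambda^*$. If all the trees are valid, then $\sup_x|H(x)-H^*(x)|\le\Delta$, so our upper bounds apply to forests unchanged.

Wager and Walther \cite[Section 2.1]{ww} raise the question of trees fitted on bootstrap samples. Because Theorem~\ref{theo:main} applies to the empirical distribution, it handles them up to a constant.

\begin{coro}\label{coro:boot}
Let $n\ge8k$. Suppose that each tree is fitted on its own bootstrap sample of size $n$ and is valid for that sample, counting multiplicities. Then, for every law and any number of trees, $\EE\sup_x|H(x)-H^*(x)|\le CM\sqrt{\Ent/k}$.
\end{coro}

\section{Theoretical Development}\label{sec:theory}

The proof of Theorem~\ref{theo:main} has two parts. We first build a deterministic family of about $e^{\Ent}$ rectangles that approximates the valid leaves with small relative error. We then show that passing from a leaf to its approximation has a negligible effect. Only the first part requires sharp constants.

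\subsection{Notation}\label{sec:notation}

We rescale the response so that $Y\in[0,1]$, and write $\mu$ for the law of $X$. We may assume that $\mu$ has uniform marginals. Indeed, let $G_j$ be the distribution function of the $j$-th feature. On an enlarged probability space, this feature equals $G_j^{-1}(U_j)$ with $U_j$ uniform, and it is at most $\tau$ exactly when $U_j\le G_j(\tau)$. Every node therefore corresponds to a node for $U$ with the same sample and population quantities.

A \emph{face} is one of the $2d$ symbols $f=(j,\pm)$, and $z_f(x)=\pm x_j$. A rectangle with faces in $F$ is an intersection of sets $\{z_f\le t_f\}$ or $\{z_f<t_f\}$ over $f\in F$. It is the preimage of an orthant in $\RR^F$. Put
\[
\bar r(u)=\min\{2d,D(u)+2\},\qquad \bar s=\lfloor\bar r(\ell)\rfloor,
\]
and let $\mathcal B$ consist of the empty set and all rectangles with at most $\bar s$ faces. Either $s=2d$ or $s\ge\ell$, so $s\le\bar s\le\bar r(\ell)\le(1+2/\ell)s$. By \eqref{eq:basic}, the logarithm of the number of sets of at most $\bar s$ faces is at most
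\begin{equation}\label{eq:faces}
\bar s\log(2ed/\bar s)\le s\log(2d/s)+C\Ent/\ell.
\end{equation}
The next lemma shows in particular that all nodes of valid partitions lie in $\mathcal B$.

\begin{lemm}\label{lemm:depth}
For $0\le u\le\ell$, a node of a valid partition with at least $ne^{-u}$ observations has depth at most $D(u)+1$.
\end{lemm}

\subsection{An Optimal Set of Approximating Rectangles}

Our geometric input says that many members of any family of small orthants fit inside one orthant that is not much larger. It is a form of the shallow cutting lemma \cite{matousek}, proved by the random sampling method of Clarkson and Shor \cite{cs}; see \cite{ezra} for related packing bounds. We need the dependence on the dimension to be explicit.

\begin{lemm}\label{lemm:container}
Let $\pi$ be a probability measure on $\RR^r$ with atomless marginals, and let $0<\varepsilon\le1/2$. Given a finite list of open orthants $\{z:z_f<t_f\text{ for all }f\}$, each of measure at most $\varepsilon$, there is an open orthant $Q$ with $\pi(Q)\le C\varepsilon\log(1/\varepsilon)$ that contains at least a fraction $(\varepsilon/C)^{r/2}$ of the list.
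\end{lemm}

We apply this lemma repeatedly along the path from the root to a leaf. Passing from mass $e^{-u}$ to mass $e^{-u-du}$ then costs entropy $\frac12r(u)\,du$, which explains the integral in \eqref{eq:ent}.

Set $B=\lceil1/\gamma\rceil$ and $\eta=e^{-\gamma\ell}$. For $0\le U\le\ell$, put $u_b=bU/B$. Let $\mathcal A_U$ be the class of rectangles $A$ for which there are rectangles $A_1\supseteq\dots\supseteq A_B=A$ and face sets $F_1\subseteq\dots\subseteq F_B$ such that
\begin{equation}\label{eq:chain}
A_b\text{ has faces in }F_b,\qquad|F_b|\le\bar r(u_b),\qquad\mu(A_b)\le\ell e^{-u_b}\qquad(1\le b\le B).
\end{equation}
This class does not depend on the sample.

\begin{theo}\label{theo:net}
For $\ell\ge2$ and $0\le U\le\ell$, there is a family $\mathcal R_U\subseteq\mathcal A_U$ with $\log|\mathcal R_U|\le(1+C\gamma)\Ent$ such that every $A\in\mathcal A_U$ satisfies $\mu(A\triangle R)\le\eta e^{-U}$ for some $R\in\mathcal R_U$.
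\end{theo}

\subsection{Uniform Control of the Approximation Error}

Write $Z(\phi)=\sum_i\{\phi(X_i,Y_i)-\EE\phi(X,Y)\}$, and define
\[
S(A)=\#A\,(\hat\beta_A-\beta_A)=Z(y1_A)-\beta_AZ(1_A),\qquad
\Psi(v,h)=\sqrt{vh}+\frac{h}{\log(e+h/v)}.
\]
The function $\Psi$ is increasing in both arguments and homogeneous of degree one. The logarithm in its second term is what allows us to treat leaves whose size is comparable to $\Ent$.

\begin{lemm}\label{lemm:osc}
Let $\ell\ge2$ and $h=\Ent+t$. With probability at least $1-e^{-t}/2$,
\begin{equation}\label{eq:osc}
|Z(g\,(1_A-1_{A'}))|\le C\,\Psi(v,h)
\end{equation}
for $g\in\{1,y\}$, all $A,A'\in\mathcal B$, and all $v\ge\max\{n\mu(A\triangle A'),ke^{-\ell}\}$. On this event, every $A\in\mathcal B$ with $\#A\ge k/2$ satisfies
\begin{equation}\label{eq:crude}
n\mu(A)\le C(\#A+h),\qquad|\hat\beta_A-\beta_A|\le C\sqrt{h/\#A}.
\end{equation}
\end{lemm}

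\subsection{Proof of Theorem \ref{theo:main}}

We work on the event of Lemma~\ref{lemm:osc}. If $\ell$ is below a universal constant, then $\gamma$ is bounded away from zero and the theorem follows from \eqref{eq:crude} and \eqref{eq:V}. So assume that $\ell$ is large. Note that every fixed positive power of $\eta=e^{-\sqrt{\ell\log\ell}}$ decays faster than any power of $\ell$.

\emph{Concentration on the approximating set.}
Let $W(x,h)=xV(h/x)$, with $W(0,h)=0$. This function is homogeneous of degree one, and by concavity of $V$ it is nondecreasing in both arguments. Fix a rectangle $R$ and condition on which $X_i$ lie in it. The corresponding responses are then independent, with mean $\beta_R$ and variance $\sigma_R^2$. By Hoeffding's inequality in its relative entropy form \cite[Theorem 1]{hoeffding} and Bernstein's inequality \cite[Chapter 2]{blm},
\begin{equation}\label{eq:net}
|S(R)|\le W(\#R,h')\quad\text{and}\quad|S(R)|\le\sigma_R\sqrt{2h'\#R}+h'
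\end{equation}
except with probability $4e^{-h'}$. There are at most $2\ell$ numbers $k'=2^ik\le n$ with $i\ge0$. Take $h'=(1+C\gamma)h$. Since $\log(16\ell)\le C\gamma\Ent$, Theorem~\ref{theo:net} shows that, with probability at least $1-e^{-t}/2$, \eqref{eq:net} holds for all these $k'$ and all $R\in\mathcal R_{\log(n/k')}$. We work on this event too.

\emph{Approximating a leaf.}
Let $L$ be a valid leaf. If $\#L<h/\log\ell$, then $V(h/\#L)\ge1-1/\ell$ and both claims are trivial. Otherwise choose $k'=2^ik$ with $k'\le\#L<2k'$, and put $U=\log(n/k')$. Then $h\le2k'\log\ell$.

For $b<B$, let $A_b$ be the first node on the path to $L$ with fewer than $2ne^{-u_b}$ observations, and let $A_B=L$. Let $F_b$ be the set of faces used on the path to $A_b$. Lemma~\ref{lemm:depth}, applied to the parent of $A_b$ (if any) for $b<B$ and to $L$ for $b=B$, gives $|F_b|\le\bar r(u_b)$. By \eqref{eq:crude},
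\[
n\mu(A_b)\le C(ne^{-u_b}+k'\log\ell)\le\ell\,ne^{-u_b}.
\]
Thus $L\in\mathcal A_U$, and some $R\in\mathcal R_U$ satisfies $n\mu(L\triangle R)\le\eta k'$ and $n\mu(R)\le\ell k'$.

\emph{Comparing $L$ with $R$.}
Put $\rho=\min\{k',\sqrt{k'h}\}$, so that $\sqrt{k'h}\le\rho\sqrt{2\log\ell}$ and $h\le2\rho\log\ell$. We claim that
\begin{equation}\label{eq:psi}
\Psi(\sqrt\eta\,k',h)\le C\gamma\rho,\qquad\Psi(\ell k',h)\le C\ell\rho.
\end{equation}
Only the second summand of $\Psi(\sqrt\eta\,k',h)$ needs an argument. If $h\ge\eta^{1/4}k'$, its denominator is at least $\gamma\ell/4$, so it is at most $8\rho\log\ell/(\gamma\ell)=8\gamma\rho$. Otherwise it is at most $h\le\eta^{1/8}\rho$.

Since $\sqrt\eta\,k'\ge ke^{-\ell}$, we may use \eqref{eq:osc} with $v=\sqrt\eta\,k'$. If $n\mu(L)\le v$, this gives $\#L\le v+C\gamma\rho<k'$, a contradiction. Hence $n\mu(L)>\sqrt\eta\,k'$, so $\mu(R)>0$ and
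\[
|\beta_L-\beta_R|=\frac{|\EE[(Y-\beta_R)(1_L-1_R)(X)]|}{\mu(L)}\le\sqrt\eta.
\]
The same calculation for $Y^2$ gives $|\sigma_L^2-\sigma_R^2|\le3\sqrt\eta$. Also, by \eqref{eq:osc} and \eqref{eq:psi},
\[
\#R\le\#L+\eta k'+C\gamma\rho\le(1+C\gamma)\#L.
\]
Finally,
\[
S(L)-S(R)=Z(y(1_L-1_R))-\beta_LZ(1_L-1_R)+(\beta_R-\beta_L)Z(1_R),
\]
so $|S(L)-S(R)|\le C\gamma\rho+C\sqrt\eta\,\ell\rho\le C\gamma\rho$. By \eqref{eq:V} we have $\rho\le2W(\#L,h)$. Therefore
\[
|S(L)|\le W(\#R,h')+C\gamma\rho\le(1+C\gamma)\,W(\#L,h),
\]
which is \eqref{eq:main}. The second bound in \eqref{eq:net}, with $\sigma_R\le\sigma_L+C\gamma$ and $\rho\le\sqrt{h\#L}$, gives \eqref{eq:var} in the same way. \qed

\section{Lower Bounds}\label{sec:lower}

We now prove Theorem~\ref{theo:lower}. The idea is to assemble a leaf from many pieces, each of which can be optimized separately. A pair of splits can select any run of consecutive points on a decreasing line segment. Such segments are the standard way to produce many maximal empty boxes \cite{krsv,dj}. We add two further components: \emph{clouds}, which exploit the choice of splitting variable, and \emph{ballast}, which makes the splits valid.

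\paragraph{Parameters.}
It suffices to prove the theorem along a subsequence of any given subsequence, for small $\delta$, and with $1-C\delta$ in place of $1-\delta$. Fix $\alpha_0\in(0,1/2)$ with $\alpha\le\alpha_0$ eventually, and fix $\delta<1/4$ with $(1-\alpha_0)^{1+\delta}>\alpha_0$. We may assume that $k\to\infty$. Indeed, if $k$ is bounded, replacing it by $\lceil\sqrt{\log n}\rceil$ can only decrease $\Delta$, and makes $V(\Ent/k)\to1$ by \eqref{eq:basic}. In this section and Appendix~\ref{app:lower}, the constants in $O(\cdot)$ may depend on $\delta$ and on the subsequence.

Let $\lambda(x)=\ell-D^{-1}(x)$ for $0\le x\le D(\ell)$. This function is concave, decreases from $\ell$ to $0$, and satisfies
\begin{equation}\label{eq:lambda}
\lambda'=-\max\{a,e^{-\lambda}\},\qquad\int_0^\ell r(u)\,du=\int_0^s\lambda(x)\,dx.
\end{equation}
Set
\[
m=\Bigl\lfloor\min\bigl\{d-1,\ (\tfrac12-\delta)D(\ell),\ k/\sqrt\ell\bigr\}\Bigr\rfloor,\qquad
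w_i=ke^{\lambda((1+\delta)i)}\quad(0\le i\le2m).
\]
The number $w_i$ will be the approximate node size after $i$ splits. We have $w_0=n$. Since $2m(1+\delta)\le(1-\delta)D(\ell)$, concavity gives $w_{2m}\ge ke^{\delta\ell}$.

List the faces as $(1,+),\dots,(d,+),(1,-),\dots,(d,-)$, and take consecutive blocks $F_1,\dots,F_{2m+2}$ of length $b=\lfloor d/(m+1)\rfloor$. If $m\ge1$, then $2b\le d$, so the faces in $F_{2g-1}\cup F_{2g}$ belong to distinct coordinates. For $f=(j,\pm)$ let $e_f=\pm e_j\in\RR^d$, and put $v_i=\sum_{f\in F_i}e_f$.

There will be $m+1$ segments. There will be $2m$ clouds if $\log b\ge\delta\ell$, and none otherwise. We call the segments and clouds \emph{slots}, and give each slot an entropy $h\ge\delta\ell$. For segment $g$ it is $\log(w_{2\min\{g,m\}}/k)$, and for a cloud it is $\log b$. Let $\Ent'$ be the sum of these entropies. A slot with entropy $h$ is given the quota
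\[
\kappa=(1+\delta)k\,h/\Ent'.
\]
With $J=(1-\delta)\Ent'/((1+\delta)k)$, every slot satisfies $\kappa J=(1-\delta)h$.

\begin{lemm}\label{lemm:pq}
Along a further subsequence, there are $p<q$ in a fixed compact subset of $(0,1)$ such that, for large $n$,
\[
\kl(q,p)\le J,\qquad q-p\ge(1-C\delta)V(\Ent/k),\qquad (m+1)/k=o((q-p)^2).
\]
\end{lemm}

\paragraph{The distribution.}
Let $Y$ be Bernoulli$(p)$ and independent of $X$. Let $X\in\RR^d$ be drawn from the following mixture, with probabilities proportional to the weights. Here $u$ is uniform on $(0,1)$, and the $\xi_f\in\{0,1\}$ are independent with $\PP[\xi_f=0]=1/\ell$.
\begin{center}
\renewcommand{\arraystretch}{1.2}
\begin{tabular}{lll}
\hline
Component & Location & Weight\\
\hline
Ballast $i\le2m$ & $2v_i$ & $w_{i-1}-w_i$\\
Segment $g\le m$ & $uv_{2g-1}+(1-u)v_{2g}$ & $w_{2g}/(m\ell)$\\
Segment $m+1$ & $uv_{2m+1}+(1-u)v_{2m+2}$ & $w_{2m}$\\
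Cloud $i\le2m$, if present & $2\sum_{f\in F_i}\xi_fe_f$ & $\ell\kappa$\\
\hline
\end{tabular}
\end{center}
If $m=0$, we simply take $X=ue_1$. The total weight is $n+O(n/\ell)+O(\ell k)$. So the expected number of observations in a component is $\omega$ times its weight, where $\omega\le1$ and $\omega\to1$.

Consider a split on a face $f\in F_i$ at a level in $(0,1)$, and follow the child that contains the origin. This removes ballast $i$, keeps exactly those points of cloud $i$ with $\xi_f=0$, and trims one end of segment $\lceil i/2\rceil$. All other components have $z_f\le0$ and are kept. Thus the face controls the cloud, while the level controls the segment.

The \emph{candidates} of cloud $i$ are its $b$ subsets $\{\xi_f=0\}$, $f\in F_i$. The candidates of a segment $g\le m$ are obtained by sorting its points by $u$ and dividing them into disjoint runs of length $\lceil\kappa\rceil$, ignoring any remainder. The last segment is used to finish the tree.

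\begin{lemm}\label{lemm:valid}
On an event that is independent of the responses and has probability tending to one, the following hold.
\begin{enumerate}
\item[(i)] Every segment $g\le m$ has at least $e^{(1-o(1))h}$ candidates.
\item[(ii)] Choose one candidate from each slot other than the last segment, with $c$ points in total. Let $h$ and $\kappa$ belong to the last segment, and suppose that $k\le c+\lceil\kappa\rceil\le2k$. Then the last segment contains at least $e^{(1-o(1))h}$ disjoint runs of length $\lceil\kappa\rceil$, determined by its ordering and by $c$, such that each run together with the $c$ chosen points is exactly the content of a valid leaf.
\end{enumerate}
\end{lemm}

We call the runs in (ii) the candidates of the last segment. For a constant $C_1$, call a candidate with $N$ points \emph{good} if $N$ is within $C_1\sqrt{\kappa+1}$ of the interval $[\omega\kappa,\kappa]$, and the sum of its responses is within $C_1\sqrt{\kappa+1}$ of $qN$.

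\begin{lemm}\label{lemm:good}
For a suitable $C_1$, with probability tending to one, we can choose a good candidate from every slot, treating the last segment last.
\end{lemm}

\paragraph{Proof of Theorem \ref{theo:lower}.}
There are at most $3m+1$ slots, and their quotas sum to $(1+\delta)k$. By the Cauchy--Schwarz inequality and Lemma~\ref{lemm:pq},
\begin{equation}\label{eq:cs}
\sum_{\text{slots}}\sqrt{\kappa+1}=O\bigl(\sqrt{(m+1)k}\bigr)=o(k(q-p)).
\end{equation}
The good candidates therefore form a valid leaf $L$ with $(1+\delta+o(1))k$ observations and $\hat\beta_L=q+o(q-p)$.

To obtain a density, add independent $N(0,\sigma^2I_d)$ noise to the features. Thresholds can be chosen away from all sample coordinates, so for each realization the same splits divide the sample in the same way once $\sigma$ is small. We can thus choose $\sigma=\sigma_n>0$ so that such a leaf still exists with probability tending to one. Applying the marginal distribution functions gives uniform marginals and a positive density, and preserves valid leaves. Since $Y$ is independent of $X$, we have $\beta_L=p$. Lemma~\ref{lemm:pq} and the rescaling $Y\mapsto M(2Y-1)$ complete the proof. \qed

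\appendix

\section{The Approximating Set}

\subsection{Proof of Lemma \ref{lemm:depth}}

A change of variables gives $D(u)=\int_{ne^{-u}}^n dy/\max\{ay,k\}$. If a parent has $z$ observations and its child has $z'$, then $z'\le e^{-a}z$ and $z'\le z-k$, because the sibling also obeys the constraints. The integral over $[z',z]$ is therefore at least $1$, unless $k/a\in(z',z)$. This exception occurs at most once along a path. \qed

\subsection{Proof of Lemma \ref{lemm:container}}

Consider $N\ge1$ points in $\RR^r$ with no ties in any coordinate. Call an open orthant with corner $t\in(-\infty,\infty]^r$ \emph{tight} if it contains none of the points and, for each $f$ in $I=\{f:t_f<\infty\}$, there is a point $p^f$ with $p^f_f=t_f$ and $p^f_g<t_g$ for all $g\ne f$. Raising the coordinates of $t$ one at a time shows that every empty open orthant lies in a tight one. A tight orthant is determined by $I$ and the unordered set $\{p^f:f\in I\}$, since $t_f$ is the largest $f$-th coordinate in that set.

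\emph{Counting tight orthants.}
We use Scarf's embedding into a polytope, as in \cite{bayer}. Replace the coordinates by their ranks and, for large $T$, consider the polyhedron
\[
\Pi=\Bigl\{y\in[0,\infty)^r:\ \sum_gy_gT^{p_g}\ge1\text{ for each of the $N$ points }p\Bigr\}.
\]
Given a tight orthant, set $y_g=0$ for $g\notin I$ and $y_g=x_gT^{-t_g}$ for $g\in I$, where $x$ solves $\sum_{g\in I}x_gT^{p^f_g-t_g}=1$ for all $f\in I$. The matrix of this system tends to the identity as $T\to\infty$, so $x_g\to1$. Any other point $p$ has $p_g\ge t_g+1$ for some $g\in I$, so its constraint is strict for large $T$. Hence $y$ is a vertex of $\Pi$, and its active constraints determine the orthant.

One more inequality turns $\Pi$ into an $r$-dimensional polytope that retains these vertices. By the upper bound theorem \cite{mcmullen}, an $r$-dimensional polytope with $N'$ facets has at most
\[
\binom{N'-\lceil r/2\rceil}{\lfloor r/2\rfloor}+\binom{N'-\lfloor r/2\rfloor-1}{\lceil r/2\rceil-1}
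\]
vertices. So there are at most $2\binom{N+r+1}{\lfloor r/2\rfloor}$ tight orthants.

\emph{Sampling.}
Draw $N=\lceil r/\varepsilon\rceil\ge2r$ independent points from $\pi$. Almost surely there are no ties, and so there are at most $(C/\varepsilon)^{r/2}$ tight orthants. Let $\theta=C_0\varepsilon\log(1/\varepsilon)$. By a union bound over $I$ and the defining points, the probability that some tight orthant has measure above $\theta$ is at most
\[
2^r\sum_{j\le r}\binom Nj e^{-\theta(N-r)}\le(4e/\varepsilon)^re^{-\theta N/2}\le e^{-3r}/2
\]
for a large universal $C_0$. On the other hand, each orthant in the list is empty with probability at least $(1-\varepsilon)^N\ge e^{-2\varepsilon N}\ge e^{-3r}$. Hence, for some realization, a fraction at least $e^{-3r}/2$ of the list is contained in tight orthants of measure at most $\theta$. The pigeonhole principle finishes the proof. \qed

\subsection{Proof of Theorem \ref{theo:net}}

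It suffices to bound the size of every finite family in $\mathcal A_U$ whose members are at distance more than $\eta e^{-U}$ from each other in the metric $\mu(\cdot\triangle\cdot)$. A family of maximal size can then serve as $\mathcal R_U$. Boundaries are null, so we treat all rectangles as open.

Fix a chain \eqref{eq:chain} for each member. There are at most $(2ed/\bar s)^{\bar s}B^{\bar s}$ possible sequences $(F_b)$. Let $\mathcal P_0$ be a subfamily on which this sequence is constant. With $K=C\ell^2\ge2\ell$, we construct families $\mathcal P_0\supseteq\dots\supseteq\mathcal P_B$ and rectangles $Q_b$ such that
\[
\mu(Q_b)\le Ke^{-u_b}\quad\text{and}\quad A\subseteq Q_b\text{ for all }A\in\mathcal P_b.
\]
Start with the whole cube $Q_0$. If $\mu(Q_{b-1})\le2\ell e^{-u_b}$, change nothing at step $b$. Otherwise put $\varepsilon=\ell e^{-u_b}/\mu(Q_{b-1})$, so that
\[
\max\{e^{-\ell},\,e^{-U/B}/K\}\le\varepsilon\le1/2.
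\]
In this case $\mu(A_b)<1$, so $F_b\neq\emptyset$. Let $\pi$ be the law of $(z_f(X))_{f\in F_b}$ given $X\in Q_{b-1}$; its marginals are atomless. The rectangles $A_b$ attached to the members of $\mathcal P_{b-1}$ correspond to orthants of $\pi$-measure at most $\varepsilon$. Apply Lemma~\ref{lemm:container} to this list. Let $Q_b$ be the intersection of $Q_{b-1}$ with the preimage of $Q$, and keep the members whose orthant lies in $Q$. Then $\mu(Q_b)\le C\ell e^{-u_b}\log(1/\varepsilon)\le Ke^{-u_b}$. In either case,
\[
\log|\mathcal P_{b-1}|\le\log|\mathcal P_b|+\tfrac12\bar r(u_b)\bigl(U/B+C\log\ell\bigr).
\]

Haussler's theorem \cite{haussler} states that, under any probability measure, a class of VC dimension at most $\nu$ has at most $e(\nu+1)(2e/x)^\nu$ members at mutual distance more than $x$. Rectangles with faces in $F_B$ have VC dimension at most $\bar s$, because every point of a shattered set must be the unique maximizer of some $z_f$. If $|\mathcal P_B|>1$, the members of $\mathcal P_B$ are at mutual distance more than $\eta/K$ under $\mu(\cdot\mid Q_B)$. Hence $\log|\mathcal P_B|\le Cs(\gamma\ell+\log\ell)$.

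The difference $\bar r-r$ is at most $2$ and vanishes for $u\ge2d$, and $\min\{\ell,2d\}\le s$. Since $\bar r$ is nondecreasing,
\[
\frac UB\sum_{b=1}^B\bar r(u_b)\le\int_0^\ell\bar r(u)\,du+\frac{\ell\,\bar r(\ell)}B\le\int_0^\ell r(u)\,du+2s+2\gamma s\ell.
\]
Combining these bounds with \eqref{eq:faces}, the logarithm of the size of the original family is at most
\[
\Ent+C\Ent/\ell+Cs(B\log\ell+\gamma\ell).
\]
This is at most $(1+C\gamma)\Ent$, because $B\log\ell\le2\gamma\ell$ and $s\ell\le4\Ent$. \qed

\section{Concentration over Rectangles}

\subsection{Proof of Lemma \ref{lemm:osc}}

If $|\phi|\le1$ and $n\EE\phi^2\le v$, Bennett's inequality \cite[Theorem 2.9]{blm} gives $\PP[|Z(\phi)|>x]\le2\exp\{-\frac x2\log(1+x/v)\}$. Considering $u\le v$ and $u>v$ separately, we obtain
\begin{equation}\label{eq:bennett}
\PP[|Z(\phi)|>C\Psi(v,u)]\le2e^{-u}\qquad(u>0).
\end{equation}

For $j\ge0$, put $v_j=2^{-j}ke^{-\ell}$ and $N_j=2^j\lceil\bar se^{2\ell}\rceil$. Given $A\in\mathcal B$, round each of its faces outward to a multiple of $1/N_j$, and call the resulting closed rectangle $A^j$. Let $\partial_j$ be the union of the closed slabs of width $1/N_j$ just inside the rounded faces. For $A=\emptyset$, take all these sets to be empty. Then
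\[
A\subseteq A^{j+1}\subseteq A^j,\qquad A^j\setminus A\subseteq\partial_j,\qquad n\mu(\partial_j)\le n\bar s/N_j\le v_j.
\]
By \eqref{eq:basic} and \eqref{eq:faces}, the number of pairs $(A^j,\partial_j)$ is at most $(2ed/\bar s)^{\bar s}(N_j+1)^{\bar s}\le e^{C(1+j)\Ent}$. Apply \eqref{eq:bennett} with $u$ a large multiple of $(1+j)h$, and take a union bound. With probability at least $1-e^{-t}/2$, for all $A,A',j,g$ and all $v$ as in the lemma,
\begin{align*}
|Z(g(1_{A^j}-1_{A^{j+1}}))|+|Z(1_{\partial_j})|&\le C(1+j)\Psi(v_j,h),\\
|Z(g(1_{A^0}-1_{A'^0}))|&\le C\Psi(v,h).
\end{align*}
The second line uses $n\mu(A^0\triangle A'^0)\le3v$ and the monotonicity of $\Psi$.

Let $j_*$ be the first index with $v_{j_*}\le h$. Since $0\le g(1_{A^{j_*}}-1_A)\le1_{\partial_{j_*}}$,
\[
|Z(g(1_{A^{j_*}}-1_A))|\le v_{j_*}+|Z(1_{\partial_{j_*}})|,\qquad\text{where }v_{j_*}\le\sqrt{v_0h}.
\]
If $j_*\ge1$, then $v_j>h/2$ for all $j\le j_*$, and so $\Psi(v_j,h)\le C2^{-j/2}\sqrt{v_0h}$. Summing over $j\le j_*$ gives $|Z(g(1_{A^0}-1_A))|\le C\Psi(v_0,h)$, and this is immediate if $j_*=0$. The triangle inequality now proves \eqref{eq:osc}.

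For \eqref{eq:crude}, take $A'=\emptyset$ and $v=\max\{n\mu(A),ke^{-\ell}\}$. As $\#A\ge ke^{-\ell}$, we have $v\le\#A+C(\sqrt{vh}+h)$, and so $v\le C(\#A+h)$. It follows that $|S(A)|\le C(\sqrt{h\#A}+h)$. Together with $|S(A)|\le\#A$, this gives the second bound. \qed

\subsection{Proof of Corollary \ref{coro:boot}}

By the triangle inequality it suffices to treat one tree. Let $h=\Ent+t$. We show that its error is at most $CM\sqrt{h/k}$ with probability at least $1-2e^{-t}$; integrating over $t$ then gives the result. The claim is trivial unless $h\le ck$ for a small universal $c$.

Given the data, the bootstrap sample is drawn independently from the empirical law. By the reduction in Section~\ref{sec:notation}, both Theorem~\ref{theo:main} and Lemma~\ref{lemm:osc} apply to its nodes under this law. The theorem shows that the bootstrap average in each leaf $L$ is within $CM\sqrt{h/k}$ of $\hat\beta_L$. The lemma gives $k\le v+C(\sqrt{vh}+h)$ with $v=\max\{\#L,ke^{-\ell}\}$, which forces $\#L\ge k/2$. Since $L\in\mathcal B$, \eqref{eq:crude} for the original sample gives $|\hat\beta_L-\beta_L|\le CM\sqrt{h/k}$. \qed

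\section{Lower Bounds}\label{app:lower}

\subsection{Proof of Lemma \ref{lemm:pq}}

Pass to a subsequence along which $s$ and $J$ converge in $[0,\infty]$ and the same term attains the minimum defining $m$. We first show that
\begin{equation}\label{eq:dich}
J\to\infty\qquad\text{or}\qquad\Ent'\ge(1-C\delta)\Ent\ \text{ eventually}.
\end{equation}
If the minimum is $k/\sqrt\ell$, then $\Ent'\ge(m+1)\delta\ell\ge\delta k\sqrt\ell$, and $J\to\infty$. Otherwise $(1-2\delta)s-2\le2m\le s$.

If $s$ is bounded, then eventually $s=2d$ and $m=d-1$, because $D(\ell)\ge\ell$. Each segment has entropy $\ell-O(1)$, since $|\lambda'|\le1$. As $\Ent\le d\ell$, \eqref{eq:dich} holds.

If $s\to\infty$, then by monotonicity of $\lambda$ the segments contribute at least
\[
\sum_{g=1}^m\lambda(2(1+\delta)g)\ge\frac1{2(1+\delta)}\int_{2(1+\delta)}^{(1-2\delta)s}\lambda(x)\,dx\ge\frac12\int_0^s\lambda(x)\,dx-C\delta s\ell.
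\]
Also $b\ge d/(2s)$. So the clouds, whether present or not, contribute at least
\[
2m(\log b-\delta\ell)\ge(1-3\delta)\,s\log(2d/s)-s(\log4+\delta\ell).
\]
Now \eqref{eq:dich} follows from \eqref{eq:lambda} and $s\ell\le4\Ent$. By concavity of $V$, in all cases $V(J)\ge(1-C\delta)V(\Ent/k)$ eventually.

If $J\to\infty$, take $p=\delta$ and $q=1-\delta$. If $J\to J_0\in(0,\infty)$, choose $(p',q')$ with $\kl(q',p')\le J_0$ and $q'-p'\ge(1-\delta)V(J_0)$. Then put $(p,q)=(1-\delta)(p',q')+\delta(\frac12,\frac12)$, so that $\kl(q,p)\le(1-\delta)J_0$ by convexity. In both cases $q-p$ is constant, and $(m+1)/k\le\ell^{-1/2}+1/k\to0$.

If $J\to0$, take $p=1/2$ and $q>p$ with $\kl(q,p)=J$. Then $q-p\sim\sqrt{J/2}\ge V(J)$. Moreover $(m+1)/k=O(J/\ell)$, because $\Ent'\ge(m+1)\delta\ell$. \qed

\subsection{Proof of Lemma \ref{lemm:valid}}

By \eqref{eq:lambda}, the function $\nu=ke^\lambda$ satisfies $\nu'=-\max\{a\nu,k\}$. Also $1-(1-\alpha)^{1+\delta}\ge(1+\delta/2)\alpha$, and $k/w_i\le e^{-\delta\ell}$. Hence, for large $n$,
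\begin{equation}\label{eq:slack}
w_{i-1}-w_i\ge(1+\delta/2)\max\{k,\alpha w_{i-1}\},\qquad w_i/w_{i-1}\ge(1-\alpha_0)^{1+\delta}>\alpha_0.
\end{equation}
There are at most $2k$ ballast components, each of weight at least $k$. There are at most $e^\ell$ segments, each of weight at least $e^{\delta\ell}/\ell$. By Chernoff's inequality, with probability tending to one, all these components contain $1+o(1)$ times their weight in observations, uniformly, and the clouds contain $O(\ell k)$ observations in total. We work on this event.

Segment entropies lie in $[\delta\ell,\ell]$, so each segment has $\lceil\kappa\rceil=O(k/(m+1))$. Segment $g\le m$ therefore has at least a constant multiple of $w_{2g}/(k\ell)=e^h/\ell$ candidates. This proves (i).

For (ii), make $2m$ splits in order. Split $i$ uses the face of $F_i$ that corresponds to the chosen candidate of cloud $i$, or any face of $F_i$ if there are no clouds. Choose the levels of splits $2g-1$ and $2g$ so as to isolate the chosen run in segment $g$.

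After $i$ splits, the node contains ballast $i+1,\dots,2m$ and the last segment, which have total weight $w_i$. It also contains $O(w_i/\ell)$ points from segments $g\le m$ with $2g>i$, and $O(\ell k)=o(w_i)$ points from clouds and from runs already isolated. Its size is therefore $(1+o(1))w_i$. Split $i$ discards at least the $(1+o(1))(w_{i-1}-w_i)$ points of ballast $i$. By \eqref{eq:slack}, both children satisfy the size and balance constraints. We declare every discarded child terminal.

We are left with the $c$ chosen points and the last segment, with $z_0=(1+o(1))w_{2m}$ points in all. Put $z=c+\lceil\kappa\rceil$ and
\[
N=\lfloor\log_2(z_0/z)\rfloor,\qquad\tau=(z_0/z)^{1/N},\qquad z_i=\lfloor z\tau^{N-i}\rfloor\quad(0\le i\le N).
\]
Then $N\to\infty$, $2\le\tau\le2^{1+1/N}$ and $z_N=z\ge k\to\infty$. So $\alpha_0\le z_{i+1}/z_i\le1/2$ for large $n$. At step $i=0,\dots,N-1$, we may therefore validly remove $z_i-z_{i+1}$ points from either end of what remains of the last segment. This does not affect the $c$ chosen points. The two options leave disjoint runs, since $z_{i+1}-c\le(z_i-c)/2$. After $N$ steps we have $2^N\ge z_0/(4k)=e^{(1-o(1))h}$ disjoint runs of length $\lceil\kappa\rceil$. \qed

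\subsection{Proof of Lemma \ref{lemm:good}}

Let $G$ be Binomial$(N,\theta)$, and let $\theta'\in(0,1)$. Under the parameter $\theta'$, the event $|G-N\theta'|\le2\sqrt{N\theta'}$ has probability at least $3/4$. Bounding the likelihood ratio on this event gives
\begin{equation}\label{eq:tilt}
\PP\bigl[|G-N\theta'|\le2\sqrt{N\theta'}\bigr]\ge\tfrac34\exp\bigl\{-N\kl(\theta',\theta)-2\sqrt{N\theta'}\,|\logit\theta'-\logit\theta|\bigr\}.
\end{equation}
Write $I=\kl(q,p)$. Then $I\asymp(q-p)^2$, and $\kappa I\le(1-\delta)h$ for every slot.

\emph{Segments.}
Given the features and the component of each observation, disjoint runs have independent responses. Apply \eqref{eq:tilt} with $(N,\theta,\theta')=(\lceil\kappa\rceil,p,q)$. Each run is good with probability at least
\[
\exp\{-\kappa I-O(1+\sqrt{\kappa I})\}\ge e^{-(1-\delta+o(1))h}.
\]

\emph{Clouds.}
A cloud has $\Ent'=O(mh)$, so its quota is at least a constant multiple of $k/m\ge\sqrt\ell$ and tends to infinity. Put $p_1=p$ and $p_0=1-p$, and define $q_1,q_0$ likewise. Let $N_y$ be the number of points in the cloud with response $y$. By Bernstein's inequality,
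\[
N_y/\ell=\omega p_y\kappa+O(\sqrt\kappa)\qquad(y=0,1)
\]
except with probability $4e^{-2\ell}$. With probability tending to one, this holds for all of the at most $e^\ell$ clouds.

Condition on the responses and on the component of each observation. The number of points with response $y$ in the candidate $\{\xi_f=0\}$ is Binomial$(N_y,1/\ell)$, independently over $y$ and $f$. Apply \eqref{eq:tilt} with $\theta=1/\ell$ and $\theta'_y=x_y/\ell$, where $x_y=q_y/p_y$. Since $N_y\theta'_y=\omega q_y\kappa+O(\sqrt\kappa)$, the two resulting events together make the candidate good.

Let $\varphi(x)=x\log x-x+1$, so that $0\le\varphi(x)\le(x-1)^2$. Then
\[
\kl(\theta'_y,\theta)=\theta\varphi(x_y)+(1-\theta)\,\varphi\Bigl(\frac{1-\theta x_y}{1-\theta}\Bigr)=\frac{\varphi(x_y)}\ell+O\Bigl(\frac I{\ell^2}\Bigr).
\]
Moreover $\sum_yp_y\varphi(x_y)=I$ and $|\logit\theta'_y-\logit\theta|=O(\sqrt I)$. So each of the $b=e^h$ candidates is good with conditional probability at least
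\[
\exp\{-(1+o(1))\kappa I-O(1+\sqrt{\kappa I})\}\ge e^{-(1-\delta+o(1))h}.
\]

\emph{Conclusion.}
On the events above and that of Lemma~\ref{lemm:valid}, every slot other than the last segment has at least $e^{(1-o(1))h}$ conditionally independent candidates. The conditional probability that none is good is at most $\exp(-e^{\delta h/2})\le\exp(-e^{\delta^2\ell/2})$. A union bound over the $O(e^\ell)$ slots lets us choose the first good candidate in each.

By \eqref{eq:cs}, these choices give $c+\lceil\kappa\rceil=(1+\delta+o(1))k$ in Lemma~\ref{lemm:valid}(ii), so that statement applies. The choices do not depend on the responses in the last segment. Conditioning also on all other responses, the argument for segments shows that the last one has a good candidate with probability tending to one. \qed

\end{document}
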